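\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}_{\mathrm{vol}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tsigma}{\tilde{\sigma}}
\newcommand{\uteta}{\underset{\sim}{\eta}}
\newcommand{\xss}{x^*_\sigma}
\newcommand{\yse}{y^*_\eta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Short Proof of the Call-Put Duality\\ for Perpetual American Options}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Alfonsi and Jourdain \cite{AJ}, the perpetual American Put
prices of a time-homogeneous local volatility model are the perpetual American
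Call prices of a dual model, in which spot and strike are swapped, interest and
dividend rates are swapped, and the volatility function is changed. This note
gives an elementary proof of the full theorem. From an increasing curve in the
spot-strike plane we build, by two quadratures, a function of spot and strike.
One application of It\^o's formula shows that this function is both a Put price
and a Call price, and a compactness argument shows that every volatility
function comes from a curve. No theory of one-dimensional diffusions, no
comparison with the Black-Scholes model and no uniqueness theorem for the
exercise boundary is needed.
\end{abstract}

\section*{Introduction}

Consider an asset with local volatility $\sigma(x)$, in a market with interest
rate $r$ and dividend rate $\delta$. Dupire's equation \cite{Dup} shows that a
European Put with spot $x$ and strike $y$ is worth as much as a European Call
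with spot $y$ and strike $x$ in the model where $r$ and $\delta$ are swapped.
For constant $\sigma$, this remains true for American options \cite{MS}.
Alfonsi and Jourdain \cite[Theorem~4.1]{AJ} discovered that for perpetual
American options it remains true for non-constant $\sigma$, provided that the
Call is priced with a suitable second volatility function $\eta$. They also
characterized the dual pairs $(\sigma,\eta)$ in three ways.

Their proof goes from the volatility to the price, and then from the price to
the exercise boundary. It rests on five preliminary steps:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] the monotone solutions of the pricing ODE, with their boundary
behaviour and their representation by hitting times;
\item[(b)] the solution of the Put problem and of the Call problem by the
method of Beibel and Lerche \cite{BL}, where the Call requires a growth
estimate and a separate treatment of the undiscounted case;
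\item[(c)] a comparison theorem, which bounds the exercise boundaries by
Black-Scholes ones;
\item[(d)] strict convexity of the monotone solutions, from which the implicit
function theorem gives an ODE for each boundary;
\item[(e)] a uniqueness theorem for these ODEs, which carry no initial
condition.
\end{enumerate}
The same route is followed in \cite{AJ09} and, for other payoffs, in
\cite{AJ08}. Ekstr\"om and Hobson \cite{EH} later solved the calibration
problem behind \cite{AJ} more directly, for $\delta=0$. They replace the dual
model by a convex duality between the Put price and the decreasing solution of
the pricing ODE. Hobson and Klimmek \cite{HK} and Klimmek \cite{Kl} extended
this idea to general payoffs, and \cite{Kl} recovers diffusions from stopping
thresholds. This approach again starts from the monotone solutions in (a) and
from an optimization over hitting times as in (b).

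Here we start from the boundary. For an increasing curve $\Gamma$ in the
$(x,y)$-plane, define $f(x)$ and $g(y)$ by $d\ln f=-dx/(y-x)$ and
$d\ln g=dy/(y-x)$ along $\Gamma$. Since
\[
\frac{dy}{y-x}-\frac{dx}{y-x}=d\ln(y-x),
\]
the product $f(x)g(y)$, suitably normalized, fits the payoff $y-x$ smoothly
along $\Gamma$ in both variables. It is therefore a candidate price for the Put
and for the Call at once, and its convexity can be read from the formula. A
verification argument confirms the candidate. It then remains only to show that
each volatility function comes from \emph{some} curve. These short arguments
replace all of (a)--(e), and they do not distinguish cases according to the
value of $\delta$.

The theorem, the boundary ODEs, the formulas expressing the volatilities
through the boundary and the product form of the price are all due to
\cite{AJ}. Relations equivalent to \eqref{fit} below appear in \cite{AJ} and
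\cite{EH}. Verification by smooth fit is classical \cite{PS}, and so is the
idea of first selecting a boundary among the solutions of an ODE \cite{Pe}. Our
compactness argument is the usual one for ``antifunnels'' \cite{HW}. What we
contribute is the symmetric construction of the price from the curve, and the
observation that the whole theorem follows from it.

The first part of the note fixes the notation. The second part constructs the
curve, and the third computes the prices. The fourth part states and proves the
duality theorem. No result of the papers discussed above is used in the proofs.

\section{Framework and notations}

Throughout, $r>0$ and $\delta\ge0$. As in \cite{AJ}, both volatility functions
$\sigma$ and $\eta$ satisfy the following assumption on $\Rp=(0,+\infty)$.

\medskip\noindent
{\bf Hypothesis $(\Hs)$:} {\em the function is continuous, with values in some
interval $[\underline\sigma,\overline\sigma]\subset\Rp$.}

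\subsubsection*{The two models}

Let $S^x$ and $\overline S^y$ be the $\Rp$-valued weak solutions, unique in
law, of
\begin{align*}
dS^x_t&=S^x_t\big((r-\delta)\,dt+\sigma(S^x_t)\,dW_t\big),& S^x_0&=x,\\
d\overline S^y_t&=\overline S^y_t\big((\delta-r)\,dt
   +\eta(\overline S^y_t)\,dW_t\big),& \overline S^y_0&=y
\end{align*}
(apply \cite[Theorem 5.5.15]{KS} to the logarithms). The perpetual Put and Call
prices are
\[
P_\sigma(x,y)=\sup_\tau\E\big[e^{-r\tau}(y-S^x_\tau)^+\big],\qquad
c_\eta(y,x)=\sup_\tau\E\big[e^{-\delta\tau}(\overline S^y_\tau-x)^+\big].
\]
Here $\tau$ ranges over the stopping times of the natural filtration of the
asset, and the discounted payoffs are $0$ on $\{\tau=+\infty\}$. The exercise
boundaries $\xss$ and $\yse$ are defined by
\begin{equation}\label{defbound}
P_\sigma(x,y)=(y-x)^+\iff x\le\xss(y),\qquad
c_\eta(y,x)=(y-x)^+\iff y\ge\yse(x).
\end{equation}
Their existence will be proved along with the theorem.

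We will use It\^o's formula for a $\mathcal C^1$ function $v$ whose derivative
is locally Lipschitz. It holds in its usual form, with $v''$ any locally
bounded Borel version of the second derivative (combine Theorem VI.1.5 and
Corollary VI.1.6 of \cite{RY}).

\subsubsection*{Admissible curves}

Let $m=\max(1,\delta/r)$, so that $y-x$ and $ry-\delta x$ are positive when
$y>mx>0$. The function
\[
k(u)=2(u-1)(r-\delta/u)
\]
is an increasing bijection from $[m,+\infty)$ onto $[0,+\infty)$.

An \emph{admissible curve} is the graph $\Gamma=\{(x,Y(x)):x>0\}$ of a
$\mathcal C^1$ bijection $Y$ of $\Rp$ such that $Y'(x)>0$ and $Y(x)>mx$ for all
$x>0$. We write $X=Y^{-1}$. To such a curve we attach two positive continuous
functions $\sigma_\Gamma$ and $\eta_\Gamma$ on $\Rp$ by setting, for
$(x,y)\in\Gamma$,
\begin{equation}\label{vols}
\sigma_\Gamma(x)^2=\frac{2(y-x)(ry-\delta x)}{x^2\,Y'(x)},\qquad
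\eta_\Gamma(y)^2=\frac{2(y-x)(ry-\delta x)}{y^2\,X'(y)}.
\end{equation}
Since $X'(y)Y'(x)=1$, we have
\begin{equation}\label{product}
\forall (x,y)\in\Gamma,\quad
\sigma_\Gamma(x)\,\eta_\Gamma(y)=\frac{2(y-x)(ry-\delta x)}{xy}=k(y/x).
\end{equation}

\section{ODE for the exercise curve}

For a prescribed volatility function, either equality in \eqref{vols} is an ODE
for $\Gamma$. We solve it in terms of the ratio $u=y/x$.

\begin{proposition}\label{exist}
Let $m<a<b$ satisfy $k(a)<\underline\sigma^2$ and $k(b)>\overline\sigma^2$.
There is an admissible curve $\Gamma\subset\{a\le y/x\le b\}$ such that
$\sigma_\Gamma\equiv\sigma$ (resp.\ $\eta_\Gamma\equiv\eta$).
\end{proposition}

\begin{proof}
Let $s=\sigma$ (resp.\ $s=\eta$) and
\[
F(t,u)=u\left(\frac{k(u)}{s(e^t)^2}-1\right),\qquad t\in\R,\ u>0.
\]
This function is continuous, locally Lipschitz in $u$, and
$F(t,a)<0<F(t,b)$ for all $t$. We claim that each of the equations
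$u'=-F(t,u)$ and $u'=F(t,u)$ has a solution $u:\R\to[a,b]$.

Because of the signs at $a$ and $b$, a solution of the first equation that
starts in $[a,b]$ stays there at all later times. Let $K_n$ be the image of
$[a,b]$ under the flow from time $-n$ to time $0$. These sets are nonempty,
compact and nested, so they have a common point. The solution passing through
this point at time $0$ lies in $[a,b]$ on $[-n,+\infty)$ for every $n$, as
required. For the second equation, apply the same argument after reversing
time.

For $s=\sigma$, take the solution of $u'=F$ and set $Y(x)=x\,u(\ln x)$. For
$s=\eta$, take the solution of $u'=-F$ and set $X(y)=y/u(\ln y)$. We get
respectively
\[
Y'(x)=u+u'=\frac{u\,k(u)}{\sigma(x)^2}>0,\qquad
X'(y)=\frac{u-u'}{u^2}=\frac{k(u)}{u\,\eta(y)^2}>0.
\]
As $m<a\le u\le b$, the function $Y$ (resp.\ $X$) is a bijection of $\Rp$ and
defines an admissible curve, on which $u=y/x$. Since the numerators in
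\eqref{vols} equal $xy\,k(u)$, the last display says that
$\sigma_\Gamma\equiv\sigma$ (resp.\ $\eta_\Gamma\equiv\eta$).
\end{proof}

\section{Put and call pricing from the curve}

Let $\Gamma$ be any admissible curve. We define
\[
f(x)=\exp\left(-\int_1^x\frac{dz}{Y(z)-z}\right),\qquad
g(y)=(Y(1)-1)\exp\left(\int_{Y(1)}^y\frac{dz}{z-X(z)}\right),
\]
the region $\cE=\{(x,y):y\ge Y(x)\}=\{(x,y):x\le X(y)\}$, and the candidate
price
\[
\boxed{\;V_\Gamma(x,y)=\begin{cases}
y-x&\text{if }(x,y)\in\cE,\\
f(x)g(y)&\text{otherwise.}
\end{cases}\;}
\]
The pricing operators associated with $\sigma_\Gamma$ and $\eta_\Gamma$ are
\[
L=\tfrac12\sigma_\Gamma(x)^2x^2\partial_x^2+(r-\delta)x\partial_x-r,\qquad
\overline L=\tfrac12\eta_\Gamma(y)^2y^2\partial_y^2+(\delta-r)y\partial_y-\delta.
\]

\begin{lemma}\label{candidate}
We have $(y-x)^+\le V_\Gamma(x,y)\le y$, and $V_\Gamma(x,y)=(y-x)^+$ if and
only if $(x,y)\in\cE$. In each variable, $V_\Gamma$ is $\mathcal C^1$ with a
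locally Lipschitz derivative. Off $\Gamma$,
\begin{equation}\label{pde}
LV_\Gamma=\overline LV_\Gamma=-(ry-\delta x)\mathbf 1_{\cE}\le0.
\end{equation}
\end{lemma}

\begin{proof}
For $(x,y)\in\Gamma$, differentiating the definitions of $f$ and $g$ twice
gives
\[
f'(x)=-\frac{f(x)}{y-x},\quad f''(x)=\frac{Y'(x)f(x)}{(y-x)^2},\qquad
g'(y)=\frac{g(y)}{y-x},\quad g''(y)=\frac{X'(y)g(y)}{(y-x)^2}.
\]
The functions $f(x)g(Y(x))$ and $Y(x)-x$ agree at $x=1$, and both have
logarithmic derivative $(Y'(x)-1)/(Y(x)-x)$. They are therefore equal, and
\begin{equation}\label{fit}
\forall(x,y)\in\Gamma,\quad
f(x)g(y)=y-x,\qquad f'(x)g(y)=-1,\qquad f(x)g'(y)=1.
\end{equation}
So the two $\mathcal C^2$ functions that define $V_\Gamma$ agree to first order
on $\Gamma$, which gives the stated regularity.

For fixed $y$, the function $x\mapsto f(x)g(y)$ is positive, decreasing and
strictly convex, and by \eqref{fit} its tangent at $X(y)$ is $x\mapsto y-x$.
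Hence $(y-x)^+<f(x)g(y)<y-X(y)$ for $x>X(y)$. Since $0<y-x<y$ on $\cE$, the
first assertion follows.

Finally, $L(y-x)=\overline L(y-x)=-(ry-\delta x)$, which is negative on $\cE$.
For $(x,y)\in\Gamma$, \eqref{vols} gives
\begin{align*}
Lf(x)&=\frac{f(x)}{y-x}\big[(ry-\delta x)-(r-\delta)x-r(y-x)\big]=0,\\
\overline Lg(y)&=\frac{g(y)}{y-x}\big[(ry-\delta x)+(\delta-r)y-\delta(y-x)\big]=0.
\end{align*}
Thus $Lf$ and $\overline Lg$ vanish on all of $\Rp$, and \eqref{pde} holds.
\end{proof}

\begin{proposition}\label{price}
If $\sigma\equiv\sigma_\Gamma$ (resp.\ $\eta\equiv\eta_\Gamma$), then for all
$x,y>0$,
\[
P_\sigma(x,y)=V_\Gamma(x,y)\qquad
(\text{resp. } c_\eta(y,x)=V_\Gamma(x,y)).
\]
\end{proposition}

\begin{proof}
Set $(\xi_t,\zeta_t)=(S^x_t,y)$ and $\rho=r$ (resp.\
$(\xi_t,\zeta_t)=(x,\overline S^y_t)$ and $\rho=\delta$). In both cases the
discounted payoff is $G_t=e^{-\rho t}(\zeta_t-\xi_t)^+$, with $G_\infty=0$. In
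both cases also, $e^{(r-\rho)t}\zeta_t$ is a positive local martingale, so that
\begin{equation}\label{decay}
\E[e^{-\rho t}\zeta_t]\le ye^{-rt}.
\end{equation}
By It\^o's formula and Lemma \ref{candidate},
\[
N_t=e^{-\rho t}V_\Gamma(\xi_t,\zeta_t)
+\int_0^te^{-\rho s}(r\zeta_s-\delta\xi_s)\mathbf 1_{\cE}(\xi_s,\zeta_s)\,ds
\]
is a continuous local martingale with $N_t\ge G_t\ge0$. It is thus a
supermartingale, and for every stopping time $\tau$,
\[
\E[G_\tau]\le\E[N_\tau\mathbf 1_{\{\tau<+\infty\}}]\le N_0=V_\Gamma(x,y).
\]
For the reverse inequality, let
$\tau^*=\inf\{t\ge0:(\xi_t,\zeta_t)\in\cE\}$. For $t\le\tau^*$ the integral
vanishes, so $N_t\le e^{-\rho t}\zeta_t\le\max(y,Y(x))$, and
$N_{\tau^*}=G_{\tau^*}$ when $\tau^*$ is finite. The stopped process is a
bounded martingale, and \eqref{decay} yields
\[
V_\Gamma(x,y)=\E[N_{t\wedge\tau^*}]\le\E[G_{\tau^*}]+ye^{-rt}.
\]
Since $r>0$, we conclude by letting $t\to+\infty$.
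\end{proof}

\section{The call-put duality}

\subsection{The main result}

\begin{theorem}[Duality, Alfonsi and Jourdain]\label{main}
Let $r>0$, $\delta\ge0$, and let $\sigma$ and $\eta$ satisfy $(\Hs)$. The
exercise boundaries \eqref{defbound} exist, and the functions
\[
\tsigma(y)=\frac{2(y-\xss(y))(ry-\delta\xss(y))}{y\,\xss(y)\,\sigma(\xss(y))},
\qquad
\uteta(x)=\frac{2(\yse(x)-x)(r\yse(x)-\delta x)}{\yse(x)\,x\,\eta(\yse(x))}
\]
satisfy $(\Hs)$. Moreover, each of the four statements below implies the other
three.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $P_\sigma(x,y)=c_\eta(y,x)$ for all $x,y>0$.
\item The boundaries are inverse to each other: $\xss(\yse(x))=x$ for all $x>0$.
\item $\eta\equiv\tsigma$.
\item $\sigma\equiv\uteta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{exist} provides admissible curves $\Gamma$ and $\Lambda$ with
$\sigma\equiv\sigma_\Gamma$ and $\eta\equiv\eta_\Lambda$. By Proposition
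\ref{price}, $P_\sigma(x,y)=V_\Gamma(x,y)$ and $c_\eta(y,x)=V_\Lambda(x,y)$.
Lemma \ref{candidate} then shows that the boundaries exist and that
\[
\Gamma=\{(\xss(y),y):y>0\},\qquad\Lambda=\{(x,\yse(x)):x>0\}.
\]
So statement 2 means $\Gamma=\Lambda$, and \eqref{product} gives
\[
\tsigma\equiv\eta_\Gamma,\qquad\uteta\equiv\sigma_\Lambda.
\]
By \eqref{product} again, these continuous functions take their values in
$[k(a)/\overline\sigma,\,k(b)/\underline\sigma]$, so they satisfy $(\Hs)$.

$1\implies2$: the region above $\Gamma$ is the set where $V_\Gamma=(y-x)^+$,
and likewise for $\Lambda$. Hence $V_\Gamma=V_\Lambda$ forces $\Gamma=\Lambda$.

$2\implies3,4$: if $\Gamma=\Lambda$, then
$\eta\equiv\eta_\Lambda\equiv\eta_\Gamma$ and
$\sigma\equiv\sigma_\Gamma\equiv\sigma_\Lambda$.

$3\implies1$: if $\eta\equiv\eta_\Gamma$, Proposition \ref{price} gives
$c_\eta(y,x)=V_\Gamma(x,y)=P_\sigma(x,y)$.

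$4\implies1$: if $\sigma\equiv\sigma_\Lambda$, it gives
$P_\sigma(x,y)=V_\Lambda(x,y)=c_\eta(y,x)$.
\end{proof}

\begin{remark}
The uniqueness theorem and the boundary estimates used in \cite{AJ}
(Proposition 3.5 and Lemma 2.2 there) are now consequences. By Proposition
\ref{price}, any admissible curve with $\sigma_\Gamma\equiv\sigma$ is the
exercise boundary of the Put, so there is only one. In particular it does not
depend on $a$ and $b$, and therefore
$\underline\sigma^2\le k(y/x)\le\overline\sigma^2$ on it. The same holds for
the Call.
\end{remark}

\begin{remark}
In \cite{AJ08} the equivalence is obtained for positive continuous volatility
functions that are only bounded from above. Our proof covers this case too. It
suffices to take $a=m$ in Proposition \ref{exist}, since $F(t,m)=-m<0$. The
solution $u:\R\to[m,b]$ never takes the value $m$, because its derivative
would then be nonzero at a minimum. The curve is thus still admissible.
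\end{remark}

\subsection{The example of straight lines}

If $\Gamma$ is the ray $y=ux$ with $u>m$, then \eqref{vols} gives
$\sigma_\Gamma^2\equiv\eta_\Gamma^2\equiv k(u)$. The Black-Scholes model is
therefore its own dual, and Proposition \ref{price} gives the classical price
\[
V_\Gamma(x,y)=(u-1)\,x^{-\frac1{u-1}}\,(y/u)^{\frac u{u-1}}
\qquad\text{for } y<ux.
\]
This example also explains \eqref{product}. At a point $(x,y)$ of the common
exercise boundary of two dual models, the geometric mean of $\sigma(x)$ and
$\eta(y)$ is the constant volatility whose exercise boundary passes through
$(x,y)$.

\section{Conclusions}

A dual pair of models is a single curve, read once as a graph over the spot
axis and once as a graph over the strike axis. The price $V_\Gamma$ depends on
this curve alone: neither the volatilities nor the rates appear in its
definition. A Put and a Call with the same exercise curve must then have the
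same price. The construction uses the product form $f(x)g(y)$, which is special
to perpetual options, and it says nothing about the finite maturity problem
raised at the end of \cite{AJ}.

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{AJ} A. Alfonsi and B. Jourdain (2006). A Call-Put duality for
perpetual American options. arXiv:math/0612648.

\bibitem{AJ08} A. Alfonsi and B. Jourdain (2008). General duality for perpetual
American options. \emph{Int. J. Theor. Appl. Finance} 11(6), 545--566.

\bibitem{AJ09} A. Alfonsi and B. Jourdain (2009). Exact volatility calibration
based on a Dupire-type Call-Put duality for perpetual American options.
\emph{Nonlinear Differ. Equ. Appl.} 16.

\bibitem{BL} M. Beibel and H. R. Lerche (1997). A new look at optimal stopping
problems related to mathematical finance. \emph{Statistica Sinica} 7, 93--108.

\bibitem{Dup} B. Dupire (1994). Pricing with a smile. \emph{Risk} 7(1), 18--20.

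\bibitem{EH} E. Ekstr\"om and D. Hobson (2011). Recovering a time-homogeneous
stock price process from perpetual option prices. \emph{Ann. Appl. Probab.}
21(3), 1102--1135.

\bibitem{HK} D. Hobson and M. Klimmek (2010). Constructing time-homogeneous
generalised diffusions consistent with optimal stopping values.
arXiv:1005.0160.

\bibitem{HW} J. H. Hubbard and B. H. West (1991). \emph{Differential Equations:
A Dynamical Systems Approach, Part I}. Springer.

\bibitem{KS} I. Karatzas and S. E. Shreve (1991). \emph{Brownian Motion and
Stochastic Calculus}, 2nd edition. Springer.

\bibitem{Kl} M. Klimmek (2013). Parameter dependent optimal thresholds,
indifference levels and inverse optimal stopping problems. arXiv:1302.2769.

\bibitem{MS} R. McDonald and M. Schroder (1998). A parity result for American
options. \emph{J. Comput. Finance} 1, 5--13.

\bibitem{Pe} G. Peskir (1998). Optimal stopping of the maximum process: the
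maximality principle. \emph{Ann. Probab.} 26, 1614--1640.

\bibitem{PS} G. Peskir and A. Shiryaev (2006). \emph{Optimal Stopping and
Free-Boundary Problems}. Birkh\"auser.

\bibitem{RY} D. Revuz and M. Yor (1999). \emph{Continuous Martingales and
Brownian Motion}, 3rd edition. Springer.

\end{thebibliography}

\end{document}
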